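\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,booktabs,enumerate,hyperref}

\newcommand{\QED}{\hspace*{\fill}$\Box$}
\newcommand{\Pf}{\noindent{\em Proof:} }
\newcommand{\A}{{\cal A}}
\newcommand{\CB}{{\cal C}}
\newcommand{\DD}{{\cal D}}
\newcommand{\I}{{\cal I}}
\newcommand{\J}{{\cal J}}
\newcommand{\K}{{\cal K}}
\newcommand{\LL}{{\cal L}}
\newcommand{\NN}{{\cal N}}
\newcommand{\RR}{{\cal R}}
\newcommand{\Sy}{{\cal S}}
\newcommand{\T}{{\cal T}}
\newcommand{\UU}{{\cal U}}
\newcommand{\EL}{{\cal EL}}
\newcommand{\ELI}{{\cal ELI}}
\newcommand{\ALC}{{\cal ALC}}
\newcommand{\ALCI}{{\cal ALCI}}
\newcommand{\Exp}{\textsc{ExpTime}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\ov}{\overline}
\newcommand{\fin}{{\sf end}}
\newcommand{\val}{{\sf val}}
\newcommand{\dist}{{\sf dist}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\Cert}{{\sf Cert}}

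\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On the Decidability of Uniform Interpolation in $\EL^+$ and Other
Description Logics with Role Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Uniform interpolation with role inclusions}
\institute{}
\maketitle

\begin{abstract}
We study whether an ontology with role inclusions has a uniform
interpolant, that is, a finite axiomatization of its consequences over a
given signature. For $\EL^+$ with regular role inclusions we prove that
this is decidable, for every signature. The problem is \Exp-complete if
the role inclusions come with automata, which covers hierarchies with
transitive roles, and 2\Exp-complete under the syntactic regularity
condition of ${\cal SROIQ}$. Without regularity it is undecidable.
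Decidability extends to inverse roles and negation if no role inclusion
mixes retained and forgotten roles. In particular, the problem is
2\Exp-complete for $\ELI$ and $\ALCI$, and for forgetting concept names
in ${\cal SHI}$. All upper bounds follow from one boundedness theorem for
recursive systems of concept equations, which also yields the
interpolants.
\end{abstract}

\section{Introduction}

This paper is about uniform interpolation, the form of interpolation in
which one interpolant has to serve for all consequences over a given
vocabulary. We ask the following question:

\smallskip\noindent
Let $\CB$ be an ontology consisting of concept inclusions and role
inclusions $r_1\circ\dots\circ r_n\sq r$, and let $\Sigma$ be a set of
concept and role names. Is there a finite ontology over $\Sigma$, in the
same logic, which has the same consequences over $\Sigma$ as $\CB$?

\smallskip\noindent
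For a {\em single} subsumption, interpolation in $\EL^+$ is well
understood. Peuter, Sofronie-Stokkermans and Thunert \cite{PST} compute
interpolating concepts by hierarchical reasoning in semilattices with
operators. They count roles linked by role inclusions as shared, and show
that interpolants can fail to exist otherwise. Fortin, Konev and Wolter
\cite{FKW} prove interpolation under a corresponding safety condition,
and decide in polynomial time whether a given subsumption has an
interpolant.

\smallskip\noindent
To reuse part of an ontology, or to hide some of its symbols, one needs
uniform interpolants, and about these much less is known. Their existence
is \Exp-complete for $\EL$ (Lutz, Seylan and Wolter \cite{LSW}) and
2\Exp-complete for $\ALC$ (Lutz and Wolter \cite{LW11}). In both cases
their worst-case size is triple exponential \cite{NR,LW11}. These are
still the two decidability results reported in the recent survey
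\cite{JKK}. Role hierarchies have been treated for $\EL$ terminologies
\cite{KWW}. The calculi for more expressive logics \cite{KS13,KS14} may
return fixpoints or auxiliary symbols, and do not decide whether these can
be avoided. We know of no earlier decision procedure that admits
transitive roles, role compositions or inverse roles.

\smallskip\noindent
Role inclusions make concepts non-local. The characterization in
\cite{LW11} uses the fact that a concept of depth $k$ sees only $k$ levels
of a tree, and this fails as soon as one role is transitive. We therefore
count steps of a recursion instead of levels of a tree. We describe the
consequences of $\CB$ by the stages of a recursive system of concept
equations, and decide whether finitely many stages suffice. Related
boundedness problems have been solved with cost automata
\cite{CL,BOW,BCKPV,BtCCV}. We give a direct proof for our variant, because
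we need a single exponential bound and because only finite stages may be
taken into account. It combines ideas from these papers with two arguments
of Boja\'nczyk \cite{Boj02,Boj15}.

\smallskip\noindent
We obtain the following results:
\begin{itemize}
\item For $\EL^+$ with regular role inclusions, the existence of uniform
interpolants is decidable for all signatures. We determine its complexity
and compute the interpolants.
\item The problem is also decidable for $\ELI^+$, $\ALC^+$ and $\ALCI^+$
with regular role inclusions, for signatures which are safe in the sense of
\cite{FKW}. This covers the forgetting of concept names in ${\cal SHI}$,
and all signatures in $\ELI$, $\ALCI$ and $\ALCI$ with transitive roles.
\item For arbitrary role inclusions the problem is undecidable, already in
$\EL^+$ and even if only concept names are forgotten.
\end{itemize}
The table gives the complexity. Its columns refer to the way the role
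inclusions are presented (Section~\ref{dl}).
\begin{center}\small
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\toprule
 & with automata & ordered & arbitrary\\
\midrule
$\EL^+$, any $\Sigma$ & \Exp-complete & 2\Exp-complete & undecidable\\
$\ELI^+,\ALC^+,\ALCI^+$, & 2\Exp-complete & in 3\Exp & undecidable\\
\quad safe $\Sigma$ &&&\\
\bottomrule
\end{tabular}
\end{center}
{\em Structure of the paper:}
Section~\ref{prelim} fixes notation and a normal form.
Section~\ref{systems} proves the boundedness theorem. It is applied to
$\EL^+$ in Section~\ref{el} and to the other logics in
Section~\ref{more}. Section~\ref{lower} contains the lower bounds, and
Section~\ref{concl} concludes.

\section{Preliminaries}\label{prelim}

We use compactness and $\omega$-saturated elementary extensions from
first-order logic, and standard facts on parity automata and parity games
\cite{GTW}.

\subsection{Description logics with role inclusions}\label{dl}

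$\EL$ concepts are built from concept names and $\top$ using $\sqcap$ and
$\exists r.C$. $\ALC$ adds negation, hence $\bot$, $\sqcup$ and
$\forall r.C$. In these two logics a {\em role} is a role name. $\ELI$ and
$\ALCI$ also admit inverse roles $r^-$. The semantics is the usual one.
For each of these four logics $\LL$, an {\em axiom} of $\LL^+$ is a concept
inclusion $C\sq D$ between $\LL$ concepts or a role inclusion
$r_1\circ\dots\circ r_n\sq r$ with $n\geq1$. A {\em CBox}
$\CB=\T\cup\RR$ consists of a finite set $\T$ of concept inclusions (a
TBox) and a finite set $\RR$ of role inclusions.

We identify $r_1\circ\dots\circ r_n$ with the word $w=r_1\dots r_n$ and
write $w^\I$ for the composition of the relations $r_i^\I$. The
{\em mirror} of $w$ is $w^-=r_n^-\dots r_1^-$.

\begin{definition}
A {\em role system} assigns to each role $r$ in a finite set of roles a
language $L_r$ of non-empty words over this set, such that $r\in L_r$, and
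$upv\in L_r$ and $w\in L_p$ imply $uwv\in L_r$. If inverse roles are
present, $L_{r^-}$ must be the mirror of $L_r$.

The {\em closure} $\ov\I$ of an interpretation $\I$ is obtained by setting
$r^{\ov\I}=\bigcup_{w\in L_r}w^\I$. We call $\I$ {\em closed} if
$\ov\I=\I$.
\end{definition}
Every closure is closed. A set $\RR$ generates the least role system in
which $w\in L_r$ for all $w\sq r$ in $\RR$. The models of $\RR$ are exactly
the closed interpretations. We call $\RR$ {\em regular} if all $L_r$ are
regular languages, and consider two input formats.
\begin{itemize}
\item $\RR$ is given {\em with automata} if a nondeterministic finite
automaton for each $L_r$ is part of the input. We assume that it has one
initial state and no $\varepsilon$-transitions. For role hierarchies with
transitive roles such automata can be built in polynomial time.
\item $\RR$ is {\em ordered} if there is a strict order on role names such
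that each inclusion has one of the forms $rr\sq r$, $r^-\sq r$, $w\sq r$,
$rw\sq r$, $wr\sq r$, where $r$ is a role name and all names in $w$ are
below $r$. This is the regularity condition of ${\cal SROIQ}$, the logic
underlying OWL~2. Automata can then be built in exponential time
\cite{HKS,Kaz}.
\end{itemize}

\subsection{Uniform interpolation}

Let $\Sigma$ be a set of concept and role names occurring in the $\LL^+$
CBox $\CB$. A {\em $\Sigma$-role} is a role whose name is in $\Sigma$. A
{\em $\Sigma$-consequence} of $\CB$ is an axiom of $\LL^+$ over $\Sigma$
which is entailed by $\CB$.

\begin{definition}
A {\em uniform $\Sigma$-interpolant} of $\CB$ is a finite set of
$\Sigma$-con\-se\-quences of $\CB$ which entails all of them.
\end{definition}
We call $\Sigma$ {\em safe} if each inclusion in $\RR$ contains either only
$\Sigma$-roles or no $\Sigma$-roles \cite{FKW}. Equivalently, the role
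names in $\Sigma$ are closed under the operator $\Theta_\RR$ of \cite{PST}.

Restricting the languages $L_r$ to $\Sigma$-roles $r$ and to words of
$\Sigma$-roles gives the {\em $\Sigma$-role system} of $\CB$. Let
$\RR_\Sigma$ be the possibly infinite set of its inclusions $w\sq r$. If
$\Sigma$ is safe, then for every $\Sigma$-role $r$ the words in $L_r$
contain only $\Sigma$-roles, and $\RR_\Sigma$ is equivalent to the part of
$\RR$ over $\Sigma$.

\begin{example}\label{heart}
Write ${\sf po}$ for {\sf part-of} and ${\sf hl}$ for {\sf has-location},
and let $\T$ consist of
\begin{gather*}
\exists{\sf po}.{\sf Heart}\sq{\sf HeartPart},\qquad
\exists{\sf po}.{\sf HeartPart}\sq{\sf HeartPart},\\
{\sf Disease}\sqcap\exists{\sf hl}.{\sf HeartPart}\sq{\sf HeartDisease}.
\end{gather*}
If we forget {\sf HeartPart}, the remaining consequences are axiomatized by
\[
\alpha_n:\quad{\sf Disease}\sqcap\exists{\sf hl}.(\exists{\sf po}.)^n\,
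{\sf Heart}\sq{\sf HeartDisease}\qquad(n\geq1).
\]
No $\alpha_n$ follows from the others, so $\T$ has no uniform interpolant.
After adding ${\sf hl}\circ{\sf po}\sq{\sf hl}$ there is one, namely this
role inclusion together with $\alpha_1$. The recursion defining
{\sf HeartPart} is still unbounded, but its later stages no longer
matter. \QED
\end{example}

\subsection{A normal form}

The next lemma is the usual elimination of regular role inclusions
\cite{DN,Kaz}. We include the proof because we need its exact form. A
concept name $B$ is a {\em filler} of a TBox if the TBox contains an axiom
$A\sq\exists r.B$.

\begin{lem}\label{nf}
From an $\LL^+$ CBox $\CB$ with automata one can compute in polynomial time
an $\LL$ TBox $\T'$ whose axioms are role-free or have the form
$A\sq\exists r.B$ or $\exists r.A\sq B$, with concept names $A,B$, such
that:
\begin{enumerate}[(i)]
\item Every model of $\CB$ expands to a model of $\T'$.
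\item If $\J\models\T'$ then $\ov\J\models\CB$.
\item For every role $r$ and filler $B$, $\T'$ contains an axiom
$E_{r,B}\sq\exists r.B$, and $\J\models\T'$ implies
$\ov\J\models\exists r.B\sq E_{r,B}$.
\end{enumerate}
For $\EL$ and $\ELI$ the role-free axioms have the form
$B_1\sqcap\dots\sqcap B_m\sq A$, $m\geq0$.
\end{lem}
\Pf Introduce a defined name for each subconcept of $\T$. Then add
definitions $E_{r,B}\equiv\exists r.B$ for all roles $r$ and fillers $B$;
this creates no new fillers. We get a TBox $\T_0$ of the required shape,
which entails $\T$ and to which every model of $\T$ expands. To obtain
$\T'$, replace each axiom $\exists r.A\sq B$ of $\T_0$ by
\[
A\sq N_s\ \ (s\text{ final}),\qquad
\exists p.N_{s'}\sq N_s\ \ (s\xrightarrow{p}s'),\qquad N_{s_0}\sq B.
\]
Here $s,s'$ are states of the automaton for $L_r$, $s_0$ is its initial
state, and the names $N_s$ are fresh for this axiom. For (i), let $N_s$ hold
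at the points from which $A$ is reachable along a word accepted from $s$.
If $\J\models\T'$, induction along paths shows that $\ov\J$ satisfies the
replaced axioms. The other axioms survive the addition of edges. Hence
$\ov\J\models\T_0\cup\RR$, which gives (ii) and (iii). \QED

\smallskip\noindent
We write $\NN$ for the set of concept names of $\T'$ and $\Sigma$.

\section{Recursive Systems}\label{systems}

\begin{definition}
A {\em recursive system} $\Sy$ consists of finitely many variables, among
them a {\em goal} $G$, and one equation $X=\varphi_X$ for each variable.
The term $\varphi_X$ is built from literals $A,\neg A$ and variables using
$\exists r$, $\forall r$ and finite, possibly empty, conjunctions and
disjunctions. The {\em stages} are the concepts $X^0=\bot$ and $X^{n+1}$,
where $X^{n+1}$ is obtained from $\varphi_X$ by replacing every variable
$Y$ with $Y^n$.

A number $k$ is a {\em bound} for $\Sy$ over a role system if, in every
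closed interpretation in which $G^k$ is empty, all $G^n$ are empty. $\Sy$
is {\em bounded} if it has a bound.
\end{definition}
The inclusions $X^n\sq X^{n+1}$ are valid. Boundedness does not require the
stages to become stationary. In this section we prove:

\begin{thm}\label{core}
Given a recursive system and automata for a role system, of total size $N$,
boundedness can be decided in time $2^{\poly(N)}$. There is a polynomial
$g$ such that every bounded system has the bound $2^{2^{g(N)}}$, and the
bound $2^{g(N)}$ if there are no inverse roles.
\end{thm}
We may assume that every $\varphi_X$ is a literal, a conjunction or
disjunction of variables, $\exists r.Y$ or $\forall r.Y$. Indeed, introduce
variables for subterms. The new $G^n$ implies the old $G^n$, which implies
the new $G^{cn}$ for a constant $c$. So boundedness is unaffected, and
bounds for the new system are bounds for the old one.

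\subsection{Certificates}

Let $Q$ consist of the variables, a state $\fin$, and the {\em search
states} $(X,s)$, where $\varphi_X$ is $\exists r.Y$ or $\forall r.Y$ and
$s$ is a state of the automaton for $L_r$. A variable $X$ and its search
states are {\em universal} if $\varphi_X$ is a conjunction or begins with
$\forall$, and {\em existential} otherwise. For any interpretation $\I$,
not necessarily closed, the graph $M(\I)$ on $\Delta^\I\times Q$ has the
following edges.
\begin{itemize}
\item From $(d,X)$: to $(d,\fin)$ if $\varphi_X$ is a literal true at $d$;
to $(d,Y)$ if $Y$ is a conjunct or disjunct of $\varphi_X$; to
$(d,(X,s_0))$, with $s_0$ initial, if $\varphi_X$ is $\exists r.Y$ or
$\forall r.Y$.
\item From $(d,(X,s))$, where $\varphi_X$ is $\exists r.Y$ or
$\forall r.Y$: to $(e,(X,s'))$ if $s\xrightarrow{p}s'$ and
$(d,e)\in p^\I$; to $(d,Y)$ if $s$ is final.
\item From $(d,q)$ to $(d,\fin)$, for every universal $q$.
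\end{itemize}
Vertices inherit the attributes of their states. An edge has weight $1$ if
it leaves a variable vertex, and weight $0$ otherwise. Paths may repeat
vertices.

\begin{definition}
A {\em negative certificate} is a subgraph $H^-$ of $M(\I)$ which contains
all vertices, all edges leaving existential vertices, and exactly one edge
leaving each universal vertex. It must have no infinite path of universal
search vertices. Its {\em value} is the least weight of a path from some
$(d,G)$ to some $(e,\fin)$, or $\infty$ if there is none.

A {\em positive certificate} is a subgraph $H^+$ of $M(\I)$ which contains
all edges leaving its universal vertices and exactly one edge leaving each
of its existential vertices. It must have no infinite path of existential
search vertices.
\end{definition}
In both cases we call the unique edges the {\em chosen} edges.

\begin{lem}\label{cert}
\begin{enumerate}[(i)]
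\item $G^k$ is empty in $\ov\I$ iff $M(\I)$ has a negative certificate of
value greater than $k$.
\item A point $d$ satisfies some $G^n$ in $\ov\I$ iff $M(\I)$ has a
positive certificate which contains $(d,G)$ and in which the weights of
paths are bounded.
\end{enumerate}
\end{lem}
\Pf Let the rank $\rho(d,X)$ be the least $n$ with
$d\in(X^n)^{\ov\I}$, or $\infty$, and let $\rho(d,\fin)=0$. The {\em exits}
of a search vertex are the non-search vertices reachable from it through
search vertices. Its rank is the minimum of the ranks of its exits if it is
existential, and their supremum if it is universal. Apart from
$\fin$-vertices, the exits of $(d,(X,s_0))$ are the $(e,Y)$ with
$(d,e)\in r^{\ov\I}$. Hence the rank of every existential (universal)
vertex is the minimum (supremum), over its outgoing edges, of the weight of
the edge plus the rank of its target.

(i) Suppose $G^k$ is empty, and let $\rho_k=\min(\rho,k+1)$. At a universal
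variable vertex choose a successor with maximal $\rho_k$. At a universal
search vertex $v$ choose the first edge of a shortest path to an exit whose
$\rho_k$ equals $\rho_k(v)$. This edge preserves $\rho_k$ and shortens that
distance, so we obtain a negative certificate. Along each of its edges
$\rho_k$ drops by at most the weight. Its value is therefore at least
$k+1$.

Conversely, take any negative certificate. From a variable vertex of finite
rank $n$ it has a path of weight $1$ to a non-search vertex of rank less
than $n$: follow optimal edges if the vertex is existential, and chosen
edges otherwise. By induction it has a path of weight at most $n$ to an
$\fin$-vertex.

(ii) If $\rho(d,G)\leq n$, take all vertices of rank at most $n$. At
existential vertices choose an edge attaining the rank, at search vertices
along a shortest path to an optimal exit. Along every edge of this
certificate the rank drops by at least the weight. Conversely, in a
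positive certificate with bounded weights, the rank of a variable vertex is
at most the greatest weight of a path starting there, by induction on this
weight. \QED

\subsection{Reduction to trees}

Let $b=|Q|$. We consider labellings $t$ of the tree $\{1,\dots,b\}^*$, and
write $T_x$ for the set consisting of $x$ and its descendants. The label of
$x$ lists:
\begin{itemize}
\item the concept names true at $x$, and at most one role linking the parent
of $x$ to $x$;
\item the vertices of a graph $H^+$ at $x$;
\item the edges of graphs $H^+$ and $H^-$ inside $x$ and between $x$ and
its parent.
\end{itemize}
The root has no link or edge to a parent. The first item defines an
interpretation $\J_t$. Let $\Cert$ be the set of trees in which $H^-$ is a
negative certificate in $M(\J_t)$, $H^+$ is a positive certificate
containing $(\varepsilon,G)$, and
\begin{quote}
$(*)$\quad $H^+$ has no forward-infinite and no backward-infinite path of
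infinite weight.
\end{quote}
Let $\val(t)$ be the value of $H^-$. Condition $(*)$ is weaker than
boundedness of weights, but the two agree on {\em regular} trees, that is,
trees with finitely many different subtrees. Boja\'nczyk \cite{Boj02} used
this idea for finite satisfiability.

\begin{lem}\label{regular}
If $t\in\Cert$ is regular, the weights of paths in $H^+$ are bounded.
\end{lem}
\Pf By $(*)$ all cycles have weight $0$, so it suffices to consider simple
paths. Let $\pi$ be a simple path of weight $W$. Call a tree node
{\em paying} if $\pi$ leaves a variable vertex at this node. There are at
least $W/b$ paying nodes. Descend from the root, always to a child whose
subtree has the most paying nodes. One step takes their number from $c$ to
at least $(c-1)/b$, and the number eventually becomes $0$. So the number of
nodes at which it drops tends to infinity with $W$.

For $x\neq\varepsilon$, a {\em crossing} at $x$ is a triple
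$(q,q',\downarrow)$ or $(q,q',\uparrow)$ describing an edge of $\pi$ from
state $q$ to state $q'$ which enters or leaves $T_x$, respectively. There
are finitely many subtrees and sets of crossings. If $W$ is large, we
therefore find nodes $x\neq\varepsilon$ and $y=xu$ with the same subtree
and the same crossings, such that the {\em block} $T_x\setminus T_y$
contains a paying node but neither end of $\pi$.

The path $\pi$ traverses the block in pieces. A piece begins with a
$\downarrow$-crossing at $x$ or a $\uparrow$-crossing at $y$. It ends with
a $\uparrow$-crossing at $x$ or a $\downarrow$-crossing at $y$. Thus each
triple begins exactly one piece and ends exactly one piece, and matching
equal triples arranges the pieces into cycles. Take a cycle which contains
a piece of positive weight.

All blocks $T_{xu^i}\setminus T_{xu^{i+1}}$ are labelled alike, so copies
of the pieces of this cycle can be concatenated. For some integer $\delta$
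and all large $i$ we obtain a path of positive weight from a crossing at
$xu^i$ to the same crossing at $xu^{i+\delta}$. We can repeat it forwards
for ever if $\delta\geq0$, and backwards if $\delta<0$. This contradicts
$(*)$. \QED

\begin{lem}\label{trees}
A number $k$ is a bound iff $\val(t)\leq k$ for all $t\in\Cert$.
\end{lem}
\Pf Suppose $k$ is not a bound. By Lemma~\ref{cert} some $M(\I)$ has a
negative certificate of value greater than $k$ and a positive certificate
with bounded weights containing some $(d,G)$. We build a tree $t$ and a map
$h$ from its nodes to $\Delta^\I$, starting with $h(\varepsilon)=d$. Index
the children of $x$ by $Q$. Each vertex $(h(x),q)$ has at most one chosen
edge in the two certificates together. If this edge follows a role $p$ to a
point $e$, link $x$ to its $q$-th child by $p$ and map the child to $e$.
Otherwise leave that child unlinked and map it to $h(x)$. Copy the concept
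names from $h(x)$ to $x$.

Then $h$ maps edges of $M(\J_t)$ to edges of $M(\I)$, and each chosen edge
has a copy at every node in the preimage of its source. Take the preimages
of the two vertex sets, these copies, and all other edges required of a
certificate. Paths in the resulting graphs project to paths of the same
weight in the original certificates. Hence $t\in\Cert$ and $\val(t)>k$.

Conversely, for fixed $k$ the set of $t\in\Cert$ with $\val(t)>k$ is
definable in monadic second-order logic. If it is non-empty, it contains a
regular tree $t$ by Rabin's theorem. By Lemmas~\ref{cert} and
\ref{regular}, $G^k$ is empty in $\ov{\J_t}$ and some $G^n$ is not. \QED

\smallskip\noindent
Each condition defining $\Cert$ is local or forbids infinite paths of a
certain kind. A two-way alternating parity automaton with $\poly(N)$ states
checks them, by following all paths of $H^+$ and $H^-$ forwards and those of
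$H^+$ also backwards. By Vardi's theorem \cite{Vardi}, it can be translated
in exponential time into a nondeterministic parity tree automaton $\A$ with
$2^{\poly(N)}$ states and $\poly(N)$ priorities.

\subsection{Recognizing boundedness}

It remains to decide whether $\val$ is bounded on $\Cert$. We first
decompose two-way paths into excursions into subtrees, as is done for
two-way cost automata \cite{BCKPV,BtCCV}. We then adapt Boja\'nczyk's
limitedness game \cite{Boj15}, which builds on \cite{CL}.

Add to $H^-$ a new state $\iota$ and the following edges of weight $0$:
\[
(x,\iota)\to(xi,\iota),\qquad(x,\iota)\to(x,G),\qquad
(xi,\fin)\to(x,\fin).
\]
Let $m=|Q|+1$. A {\em claim} is a pair $c=(q,q')$ of states. Let
$\dist_x(c)$ be the least weight of a path from $(x,q)$ to $(x,q')$ inside
$T_x$. Then $\val(t)=\dist_\varepsilon(\iota,\fin)$.

A {\em plan} for $c$ at $x$ is a sequence of distinct states
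$q=q_0,\dots,q_l=q'$, $l\geq0$, with a justification for each step. The
step from $q_j$ to $q_{j+1}$ is justified either by an edge inside $x$, or
by an {\em excursion} $(i,(a,a'))$ such that $(x,q_j)\to(xi,a)$ and
$(xi,a')\to(x,q_{j+1})$ are edges. The {\em own weight} of a plan is the
weight of its edges inside $x$. Plans depend only on the labels of $x$ and
its children. Edges between different nodes have weight $0$, so
\begin{equation}\label{plans}
\dist_x(c)=\min_{\text{plans for }c}\Big(\text{own weight}+
\sum_{\text{excursions }(i,c')}\dist_{xi}(c')\Big).
\end{equation}
We add a set $Z_x$ of claims to the label of $x$, and let $\A$ check that
$c\in Z_x$ whenever $c$ has a plan of own weight $0$ all of whose
excursions $(i,c')$ satisfy $c'\in Z_{xi}$. The sets
$\{c\mid\dist_x(c)=0\}$ meet this condition. By induction on the length of
paths, every family meeting it contains them. The {\em price} of an
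excursion in a plan is the own weight of the plan plus the number of its
{\em other} excursions $(i,c')$ with $c'\notin Z_{xi}$. Prices are smaller
than $m$.

We may assume that each state of $\A$ determines the label of the current
node, so that a transition determines all plans and prices there. We also
delete states from which no tree is accepted. If no initial state remains,
$0$ is a bound.

\smallskip\noindent
{\bf The games.} Two players, Builder and Pathfinder, follow a branch of a
run of $\A$ from an initial state selected by Builder. In each round:
\begin{enumerate}
\item Builder picks a transition from the current state and a set $\Lambda$
of tuples $(c,e,i,c')$ with $e<m$. For every claim $c$, each plan for $c$
which has excursions must have one, $(i,c')$, of a price $e$ such that
$(c,e,i,c')\in\Lambda$.
\item Pathfinder picks a child $i$, and play continues from its state.
\end{enumerate}
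A {\em trace} is a sequence $(c_0,e_0,i_0,c_1),(c_1,e_1,i_1,c_2),\dots$ of
tuples from the successive sets $\Lambda$, where $c_0=(\iota,\fin)$ and the
$i_n$ are Pathfinder's choices. Its price is $\sum e_n$. A trace ending in
$c_n$ is {\em complete} if $c_n$ has a plan without excursions in round
$n$.

In the game $\Gamma_k$, Pathfinder wins if the sequence of states is
rejecting or some complete trace has price at most $k$.

In the game $\Gamma$, Pathfinder also {\em marks} a subset of $\Lambda$ in
each round. A trace is marked if all its tuples are. He wins if both of the
following hold:
\begin{description}
\item[W1:] The sequence of states is rejecting, or some complete trace is
marked.
\item[W2:] No marked trace has infinite price.
\end{description}
All these games are $\omega$-regular, hence determined.

\begin{lem}\label{gk}
\begin{enumerate}[(i)]
\item If Builder wins $\Gamma_k$, then $\val(t)>k$ for some $t\in\Cert$.
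\item If $\val(t)\geq m2^k$ for some $t\in\Cert$, then Builder wins
$\Gamma_k$. Without inverse roles, $\val(t)\geq m+k$ suffices.
\end{enumerate}
\end{lem}
\Pf (i) A winning strategy defines a tree $t$ with an accepting run, and a
set $\Lambda$ at every node. Suppose there is a simple path of weight at
most $k$ from $(\varepsilon,\iota)$ to $(\varepsilon,\fin)$. It determines
a plan at the root. If the plan has excursions, let Pathfinder follow one
that is represented in $\Lambda$, and continue with the corresponding,
shorter, subpath. Excursions with claims outside $Z_{xi}$ have positive
weight, so the price paid is at most the weight of the discarded part. We
arrive at a complete trace of price at most $k$, a contradiction.

(ii) Builder follows an accepting run on $t$, labelled with
$Z_x=\{c\mid\dist_x(c)=0\}$. From each plan he selects an excursion
$(i,c')$ for which $D=\dist_{xi}(c')$ is maximal, and he puts only these
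tuples into $\Lambda$. If the price is $e$, then (\ref{plans}) gives
$\dist_x(c)\leq D+e\max(1,D)$, hence
\[
\dist_x(c)+1\leq2^e(D+1).
\]
The last claim of a complete trace has distance less than $m$. A complete
trace of price at most $k$ would therefore give $\val(t)<m2^k$. Without
inverse roles, only $\fin$-vertices have upward edges, so each plan has at
most one excursion. Then $\dist_x(c)\leq D+e$, which would give
$\val(t)<m+k$. \QED

\begin{lem}\label{game}
$\Gamma$ can be solved in time $2^{\poly(N)}$. If Pathfinder wins some
$\Gamma_k$, he wins $\Gamma$. If he wins $\Gamma$, he wins $\Gamma_K$ for
some $K\leq2^{\poly(N)}$.
\end{lem}
\Pf Record the set of claims reached by marked traces, and whether a marked
trace has been completed. This turns W1 into a parity condition. A
nondeterministic B\"uchi automaton with $2m^2$ states recognizes the
failure of W2; determinize it to a parity automaton. The conjunction of the
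two conditions is a Streett condition with $\poly(N)$ pairs, which an
appearance record turns into a parity condition. We obtain a parity game
with $S\leq2^{\poly(N)}$ positions and $\poly(N)$ priorities. It can be
solved in time $2^{\poly(N)}$, and its winner has a positional strategy.

Suppose Pathfinder wins $\Gamma_k$. He picks the same children in $\Gamma$.
Let $\mu_n(c)$ be the least price of a trace of length $n$ ending in $c$.
In round $n$ he marks the tuples $(c,e,i_n,c')$ with
$\mu_n(c)+e=\mu_{n+1}(c')\leq k$. All marked traces have price at most $k$,
so W2 holds. Every cheapest trace to a claim is marked if its price is at
most $k$, so W1 holds.

Suppose Pathfinder wins $\Gamma$, and fix a positional winning strategy in
the parity game. Let $K=Sm^3$. A marked trace of price greater than $K$ has
more than $Sm^2$ tuples of positive price. Two of them start in the same
position with the same claim. Builder could repeat his moves between these
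two rounds for ever and violate W2. So all marked traces have price at most
$K$, and by W1 the strategy wins $\Gamma_K$. \QED

\medskip\noindent
{\em Proof of Theorem~\ref{core}:} If $k$ is a bound, Pathfinder wins
$\Gamma_k$ by Lemmas~\ref{trees} and \ref{gk}(i) and determinacy. Hence he
wins $\Gamma$. Conversely, if he wins $\Gamma$, he wins $\Gamma_K$. By
Lemmas~\ref{trees} and \ref{gk}(ii), $m2^K$ is then a bound, and so is
$m+K$ if there are no inverse roles. Thus it suffices to solve $\Gamma$.
\QED

\section{Uniform Interpolation in $\EL^+$}\label{el}

Let $\CB$ be an $\LL^+$ CBox. We call a recursive system over $\Sigma$
{\em adequate} for $\CB$ if it has the following properties:
\begin{description}
\item[A1:] Each inclusion $G^n\sq\bot$ is equivalent to an $\LL$ TBox
$\Phi_n$ over $\Sigma$.
\item[A2:] $\CB\models\Phi_n$ for all $n$.
\item[A3:] $\RR_\Sigma\cup\bigcup_n\Phi_n$ entails all
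$\Sigma$-consequences of $\CB$.
\end{description}

\begin{prop}\label{criterion}
Let $\Sy$ be adequate for $\CB$, and let $\RR_\Sigma$ be equivalent to a
finite subset $\RR_0$. Then $\CB$ has a uniform $\Sigma$-interpolant iff
$\Sy$ is bounded over the $\Sigma$-role system. If $k$ is a bound,
$\RR_0\cup\Phi_k$ is such an interpolant.
\end{prop}
\Pf If $k$ is a bound, $\RR_0\cup\Phi_k$ entails all $\Phi_n$, and we apply
A2 and A3. Conversely, a uniform interpolant entails all $\Phi_n$. By A3
and compactness it follows from some $\RR_0\cup\Phi_k$. Then $k$ is a
bound. \QED

\smallskip\noindent
If $\RR=\emptyset$, this proof also shows that it does not matter whether
role inclusions are counted as axioms. So our problem extends the one
studied in \cite{LSW,LW11}.

\subsection{The role inclusions}

If $\Sigma$ is not safe, $\RR_0$ need not exist. For instance, forgetting
$p$ in $\{r\sq p,\ pp\sq p,\ p\sq s\}$ leaves all inclusions $r^n\sq s$.

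\begin{lem}\label{roles}
Let $\CB$ be an $\EL^+$ CBox.
\begin{enumerate}[(i)]
\item $\CB\models w\sq r$ iff $w\in L_r$.
\item If $\CB$ has a uniform $\Sigma$-interpolant, $\RR_\Sigma$ is
equivalent to a finite subset.
\item Given automata, one can decide in exponential time whether there is
such a subset. If so, one of at most double exponential size can be
computed.
\end{enumerate}
\end{lem}
\Pf (i) Let $w\notin L_r$. Take the closure of a path labelled $w$. Add a
point to which every point, including itself, is linked by every role, and
make all concept names true everywhere. This interpretation satisfies
$\RR$, and every $\EL$ concept holds everywhere. So it is a model of $\CB$
which violates $w\sq r$. The converse is clear.

(ii) Apply (i) to $\CB$ and to the interpolant. The role inclusions of the
interpolant belong to $\RR_\Sigma$ and generate it.

(iii) Call $w\sq r$ in $\RR_\Sigma$ {\em reducible} if $w=uvu'$ with
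$2\leq|v|<|w|$, where $v\in L_p$ and $upu'\in L_r$ for some $\Sigma$-role
$p$. A reducible inclusion follows from two shorter ones, so the
irreducible inclusions entail $\RR_\Sigma$.

Suppose a finite subset, with left sides of length at most $\ell\geq1$,
entails $\RR_\Sigma$. By (i), each $w\sq r$ in $\RR_\Sigma$ has a
derivation tree in this subset, read as a grammar. If $|w|>\ell$, a lowest
branching node has a yield $v$ with $2\leq|v|\leq\ell$, so $w\sq r$ is
reducible. Hence a finite equivalent subset exists iff there are finitely
many irreducible inclusions.

For each $r$, the reducible left sides are accepted by an automaton of
polynomial size. It simulates the automaton for $L_r$ and replaces one
$p$-transition by a run of the automaton for $L_p$. The irreducible left
sides are thus accepted by an automaton of exponential size. We test its
language for finiteness; if it is finite, its words have at most
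exponential length. \QED

\subsection{The concept inclusions}

Let $\T'$ be as in Lemma~\ref{nf}. Its canonical model $\K$ has domain
$\NN$. We put $A\in B^\K$ if $\T'\models A\sq B$, and $(A,B)\in r^\K$ if
$A\in A'^\K$ for some axiom $A'\sq\exists r.B$ of $\T'$. This is a model of
$\T'$ and can be computed in polynomial time \cite{BBL}, as can $\ov\K$.

We use two variables for each $A\in\NN$. Informally, $P_A$ says that $A$
can be derived from what is visible in $\Sigma$, and $F_A$ says that a
visible consequence of $A$ fails. They play a part similar to the two tree
grammars in \cite{NR}. Below, $r$ ranges over $\Sigma$-roles, and $[A]$
stands for $A$ if $A\in\Sigma$ and for $\bot$ otherwise.
\begin{align*}
P_A&=[A]\ \sqcup\bigsqcup_{\T'\models B\sq A}P_B\ \sqcup
\bigsqcup_{B_1\sqcap\dots\sqcap B_m\sq A\,\in\T'}\ \bigsqcap_iP_{B_i}\
\sqcup\bigsqcup_{\exists r.B\sq A\,\in\T'}\exists r.P_B\\
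F_A&=\bigsqcup_{B\in\Sigma,\ A\in B^\K}\neg B\ \sqcup
\bigsqcup_{(A,B)\in r^{\ov\K}}\forall r.F_B\\
G&=\bigsqcup_{A\in\NN}(P_A\sqcap F_A)
\end{align*}

\begin{prop}\label{eladequate}
This system is adequate for $\CB$, whether or not $\Sigma$ is safe.
\end{prop}
\Pf {\bf A1.} $G^{n+1}\sq\bot$ is equivalent to the inclusions
$P_A^n\sq\neg F_A^n$. Up to equivalence, $P_A^n$ is a finite disjunction of
$\EL$ concepts and $\neg F_A^n$ is an $\EL$ concept.

{\bf A2.} If $(A,B)\in r^{\ov\K}$, then
$\T'\cup\RR\models A\sq\exists r.B$. By induction on $n$, $\T'\cup\RR$
entails $P_A^n\sq A$ and $A\sq\neg F_A^n$. Now use Lemma~\ref{nf}(i).

{\bf A3.} Role inclusions are covered by Lemma~\ref{roles}(i). Let $\I$ be
a $\Sigma$-interpretation which satisfies $\RR_\Sigma$ and all $\Phi_n$.
Write $P_A^\I$ for $\bigcup_n(P_A^n)^\I$. If $D$ is an $\EL$ concept over
$\Sigma$ and $A\in D^{\ov\K}$, then $\neg F_A^n\sq D$ is valid for large
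$n$, by induction on $D$. Since $\I$ satisfies all $\Phi_n$, we get
\begin{equation}\label{transfer}
A\in D^{\ov\K}\quad\text{implies}\quad P_A^\I\subseteq D^\I.
\end{equation}
Define $\J$ on the disjoint union of $\I$ and $\K$, keeping the edges of
both. Put $A^\J=P_A^\I\cup A^\K$. For each axiom $A\sq\exists r.B$ of
$\T'$, with any role $r$, add $r$-edges from the points of $P_A^\I$ to the
point $B$ of $\K$.

We check that $\J\models\T'$. No edge leaves $\K$, so only points $d$ of
$\I$ matter. Everything is immediate from the equation for $P_A$, except
for an axiom $\exists r.B\sq A$ and a new $r$-edge from $d$ to some
$B'\in B^\K$. In this case $d\in P_{A'}^\I$ for an axiom
$A'\sq\exists r.B'$. Then $\T'\models A'\sq A$, so $d\in P_A^\I$. By
Lemma~\ref{nf}(ii) it follows that $\ov\J\models\CB$.

It remains to show that $D^\I=D^{\ov\J}\cap\Delta^\I$ for all $\EL$
concepts $D$ over $\Sigma$. The inclusion from left to right is clear. We
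prove the other one by induction on $D$. For a concept name use
(\ref{transfer}) with $A=D$. Now let $d\in\Delta^\I$ have an $r$-successor
$e\in D'^{\ov\J}$ in $\ov\J$.

\smallskip\noindent
{\bf Case 1:} $e\in\Delta^\I$. The path from $d$ to $e$, labelled by a word
in $L_r$, lies in $\I$ and hence uses only $\Sigma$-roles. As
$\I\models\RR_\Sigma$, we have $(d,e)\in r^\I$. By induction,
$e\in D'^\I$.

\smallskip\noindent
{\bf Case 2:} $e$ is a point $B$ of $\K$. Then $B$ is a filler,
$B\in B^\J$ and $B\in D'^{\ov\K}$. Lemma~\ref{nf}(iii) gives
$d\in P^\I_{E_{r,B}}$ and $(E_{r,B},B)\in r^\K$. So
$E_{r,B}\in(\exists r.D')^{\ov\K}$, and (\ref{transfer}) gives
$d\in(\exists r.D')^\I$. \QED

\medskip\noindent
This leads to the following procedure.
\begin{description}
\item[Step 1: Roles.] Test whether $\RR_\Sigma$ has finitely many
irreducible inclusions. If not, there is no uniform interpolant.
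\item[Step 2: Concepts.] Build the system above and solve the game
$\Gamma$ for it. If Builder wins, there is no uniform interpolant.
\item[Step 3: Interpolant.] Otherwise output the irreducible inclusions and
$\Phi_k$, where $k$ is the bound from Theorem~\ref{core}.
\end{description}

\begin{thm}\label{main}
For $\EL^+$ CBoxes with automata and arbitrary $\Sigma$, the existence of a
uniform $\Sigma$-interpolant is decidable in exponential time. If one
exists, one of at most triple exponential size can be computed. For ordered
role inclusions the problem is in 2\Exp.
\end{thm}
\Pf The procedure is correct by Lemma~\ref{roles} and
Propositions~\ref{criterion} and \ref{eladequate}. The system has
polynomial size $N$ and no inverse roles. So Steps 1 and 2 take exponential
time, and $k$ is exponential. The concepts $\neg F_A^k$ and the disjuncts
of $P_A^k$ have size $N^{O(k)}$, which is double exponential. There are at
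most triple exponentially many concepts of that size. For ordered role
inclusions, first build the automata. \QED

\smallskip\noindent
The size bound is optimal already without role inclusions \cite{NR}.

\section{Applications to Inverse Roles and Negation}\label{more}

In this section $\Sigma$ is safe, so $\RR_0$ exists. We give adequate
systems for the other three logics. In their equations, $r$ ranges over
$\Sigma$-roles, including inverse ones where the logic has them. To prove
A3 we take a $\Sigma$-interpretation $\I$ satisfying $\RR_\Sigma$ and all
$\Phi_n$. All axioms are first-order sentences, so we may assume that $\I$
is $\omega$-saturated.

\subsection{The logic $\ELI^+$}

For $S\subseteq\NN$ let
${\sf cl}(S)=\{A\in\NN\mid\T'\models\bigsqcap S\sq A\}$. A {\em type} is a
set $\tau$ with ${\sf cl}(\tau)=\tau$. It {\em demands} $(p,B)$ if $\T'$
contains $A\sq\exists p.B$ for some $A\in\tau$. In this case let
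\[
\tau_{p,B}={\sf cl}\big(\{B\}\cup
\{B'\mid\exists p^-.A'\sq B'\in\T',\ A'\in\tau\}\big).
\]
Then $\T'\models\bigsqcap\tau\sq\exists p.\bigsqcap\tau_{p,B}$. The system
is
\begin{align*}
P_A&=[A]\ \sqcup\bigsqcup_{S:\,A\in{\sf cl}(S)}\ \bigsqcap_{B\in S}P_B\
\sqcup\bigsqcup_{\exists r.B\sq A\,\in\T'}\exists r.P_B\\
F_\tau&=\bigsqcup_{B\in\tau\cap\Sigma}\neg B\ \sqcup
\bigsqcup_{\tau\text{ demands }(r,B)}\forall r.F_{\tau_{r,B}}\\
G&=\bigsqcup_\tau\Big(F_\tau\sqcap\bigsqcap_{A\in\tau}P_A\Big).
\end{align*}

\begin{prop}\label{eliadequate}
This system is adequate for the $\ELI^+$ CBox $\CB$.
\end{prop}
\Pf A1 holds as before. A2 holds because $\T'$ entails $P_A^n\sq A$ and
$\bigsqcap\tau\sq\neg F_\tau^n$.

For A3, give each $d\in\Delta^\I$ the type $\{A\mid d\in P_A^\I\}$. Then
attach trees: each point of type $\tau$, old or new, receives a new
$p$-successor of type $\tau_{p,B}$ for each demand $(p,B)$. Interpret
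concept names according to the types, and call the result $\J$. It is a
model of $\T'$. Indeed, axioms $\exists p.A\sq B$ hold along edges of $\I$
by the equation for $P_B$. Along a new edge, they hold at the child by the
definition of its type, and at the parent because types are closed under
${\sf cl}$. The other axioms hold by construction. Hence
$\ov\J\models\CB$.

Let $J_0$ be the set of points reachable from $\Delta^\I$ by
$\Sigma$-roles. We define a map $h:J_0\to\Delta^\I$ such that, if $x$ has
type $\tau$, then $h(x)$ satisfies no $F_\tau^n$. On $\Delta^\I$ the
identity has this property, since all $G^n$ are empty. If $y$ is the child
of $x$ for a demand $(r,B)$, then $h(x)$ satisfies
$\exists r.\neg F^n_{\tau_{r,B}}$ for every $n$. By saturation one
$r$-successor works for all $n$, and we take it as $h(y)$.

The map $h$ preserves the concept names and roles of $\Sigma$. By safety
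and $\I\models\RR_\Sigma$, it also preserves the $\Sigma$-edges of $\ov\J$,
and none of these leaves $J_0$. So $\I$ is a retract of the $\Sigma$-reduct
of $\ov\J$ on $J_0$. It therefore satisfies every $\ELI^+$ axiom over
$\Sigma$ which is true in $\ov\J$. \QED

\subsection{The logics $\ALC^+$ and $\ALCI^+$}

Here a {\em type} is the set of names from $\NN$ true at some point of some
model of $\T'$. Demands are defined as before. Write $\tau\to_r\tau'$ if
$A\in\tau'$ implies $B\in\tau$ for all axioms $\exists r.A\sq B$ of $\T'$,
and $A\in\tau$ implies $B\in\tau'$ for all axioms $\exists r^-.A\sq B$ of
$\T'$. The following system is the dual of the automaton in \cite{LW11},
applied to $\T'$. The variable $X_\tau$ says that type $\tau$ is impossible
at the current point.
\begin{align*}
X_\tau={}&\bigsqcup_{A\in\Sigma\cap\tau}\neg A\ \sqcup
\bigsqcup_{A\in(\Sigma\cap\NN)\setminus\tau}A\ \sqcup\
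\bigsqcup_r\exists r.\bigsqcap_{\tau\to_r\tau'}X_{\tau'}\\
&\sqcup\bigsqcup_{\tau\text{ demands }(r,B)}\forall r.
\bigsqcap_{\tau\to_r\tau',\ B\in\tau'}X_{\tau'}\\
G={}&\bigsqcap_\tau X_\tau
\end{align*}

\begin{prop}\label{alcadequate}
This system is adequate for the $\ALC^+$ or $\ALCI^+$ CBox $\CB$.
\end{prop}
\Pf A1 is trivial. In a model of $\T'$, a point of type $\tau$ satisfies no
$X_\tau^n$, by induction on $n$. This gives A2.

For A3, let $J_0$ be the set of pairs $(d,\tau)$ such that $d\in\Delta^\I$
satisfies no $X_\tau^n$. Interpret concept names by the second component.
For a $\Sigma$-role $r$, link $(d,\tau)$ to $(e,\tau')$ if $(d,e)\in r^\I$
and $\tau\to_r\tau'$. Let $h(d,\tau)=d$. The stages increase and there are
finitely many types, so the equations give the following.
\begin{itemize}
\item $h$ is surjective, and it preserves and reflects the concept names
in $\Sigma$.
\item If $(d,\tau)\in J_0$ and $(d,e)\in r^\I$, then $(d,\tau)$ has an
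$r$-successor $(e,\tau')$.
\item If $(d,\tau)\in J_0$ and $\tau$ demands $(r,B)$, then $(d,\tau)$ has
an $r$-successor $(e,\tau')$ with $B\in\tau'$. This uses saturation.
\end{itemize}
For each $(d,\tau)\in J_0$ and each demand $(p,B)$ of $\tau$ where $p$ is
not a $\Sigma$-role, add a disjoint model of $\T'$ with a point $a$ of type
$\tau$. Link $(d,\tau)$ by $p$ to a $p$-successor of $a$ which satisfies
$B$. The result $\J$ is a model of $\T'$, so $\ov\J\models\CB$.

By safety, a $\Sigma$-edge of $\ov\J$ starting in $J_0$ comes from a path
of $\Sigma$-edges inside $J_0$. As $\I\models\RR_\Sigma$, $h$ maps it to an
edge of $\I$. Together with the first two items, this gives
$C^{\ov\J}\cap J_0=h^{-1}(C^\I)$ for all concepts $C$ over $\Sigma$. So
concept inclusions pass from $\ov\J$ to $\I$. Role inclusions pass as well:
lift a path from $\I$ to $J_0$, apply the inclusion there, and project.
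\QED

\begin{thm}\label{main2}
For $\ELI^+$, $\ALC^+$ and $\ALCI^+$ CBoxes with automata and safe
$\Sigma$, the existence of a uniform $\Sigma$-interpolant is in 2\Exp. If
one exists it can be computed, for $\ALC^+$ with at most triple exponential
size. For ordered role inclusions the problem is in 3\Exp.
\end{thm}
\Pf Reasoning with $\ALCI$ TBoxes is in \Exp, so the two systems can be
built in exponential time. Apply Proposition~\ref{criterion} and
Theorem~\ref{core}. For $\ALC^+$ the bound $k$ is double exponential, and
$G^k$ has size $N^{O(k)}$. \QED

\begin{remark}\label{fresh}
In all three constructions, A3 also holds for consequences which use,
besides $\Sigma$, symbols that do not occur in $\CB$. Let $\I$ interpret
these symbols too. In Propositions~\ref{eladequate} and \ref{eliadequate},
keep their interpretation unchanged in $\J$. In
Proposition~\ref{alcadequate}, take its preimage under $h$.
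\end{remark}

\section{Lower Bounds and Undecidability}\label{lower}

All reductions use one construction. Let $u$ be a fresh role name and let
$M,M'$ be fresh concept names. Given an interpretation $\I$ and a point
$d$, let $\I_m$ consist of $m+1$ disjoint copies of $\I$, with the copies
$d_0,\dots,d_m$ of $d$ joined in this order by $u$-edges. Let $M$ hold only
at $d_0$, and $M'$ only at $d_m$.

\begin{lem}\label{chain}
Suppose each $\I_m$ violates a $\Sigma$-consequence of $\CB$, but becomes
the $\Sigma$-reduct of a model of $\CB$ when either one of $M,M'$ is made
empty. Then $\CB$ has no uniform $\Sigma$-interpolant.
\end{lem}
\Pf Role inclusions do not mention $M$ or $M'$. The truth at a point of a
concept of role depth less than $m/2$ cannot depend on both $d_0$ and
$d_m$. So every finite set of $\Sigma$-consequences holds in $\I_m$ for
large $m$. \QED

\subsection{Role inclusions}

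Let $\CB_0$ be an $\EL^+$ CBox containing a concept name $E$. Let $\DD$ be
an $\EL$ TBox whose right sides are concept names that do not occur in
$\CB_0$, among them $Y$. We call these names {\em hidden}. We say that
$\CB_0$ {\em covers} $\DD$ if, in every model of $\CB_0$, the least
interpretation of the hidden names satisfying $\DD$ also satisfies
$Y\sq E$. With a further hidden name $W$, put
\[
\CB=\CB_0\cup\DD\cup\{\exists u.E\sq E,\ \ M'\sqcap Y\sq W,\ \
\exists u.W\sq W,\ \ M\sqcap W\sq E\}.
\]
Let $\Sigma$ contain all symbols except the hidden names. In particular,
$\Sigma$ is safe.

\begin{lem}\label{cover}
In each of the four logics, $\CB$ has a uniform $\Sigma$-interpolant iff
$\CB_0$ covers $\DD$.
\end{lem}
\Pf If $\CB_0$ covers $\DD$, every model of
$\CB_0\cup\{\exists u.E\sq E\}$ becomes a model of $\CB$ when the hidden
names get their least interpretation. So this CBox is a uniform
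interpolant. Otherwise there are a model $\I$ of $\CB_0$ and a point
$d\notin E^\I$ at which $Y$ is derivable. Unfolding the derivation gives an
$\EL$ concept $C$ over $\Sigma$ with $d\in C^\I$ and $\DD\models C\sq Y$.
Then $\I_m$ violates the consequence
$M\sqcap(\exists u.)^m(M'\sqcap C)\sq E$. If $M$ or $M'$ is made empty, the
least interpretation of the hidden names gives a model of $\CB$. Apply
Lemma~\ref{chain}. \QED

\begin{thm}\label{undec}
For arbitrary role inclusions, the existence of uniform interpolants is
undecidable in each of the four logics, even if only concept names are
forgotten.
\end{thm}
\Pf Take a context-free grammar over $\{a,b\}$ without empty right sides,
with start symbol $s$. Regard its symbols as role names. Let $\CB_0$
contain $w\sq r$ for each production $r\to w$, and $\exists s.Z\sq E$. Let
$\DD$ contain $\exists x.Z\sq Y$ and $\exists x.Y\sq Y$ for $x\in\{a,b\}$.
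If the grammar generates $\{a,b\}^+$, then $\CB_0$ covers $\DD$. If it
misses a non-empty word, take the closure of a path labelled by this word,
with $Z$ true only at its end and $E$ interpreted as $\exists s.Z$. At the
first point $Y$ is derivable and $E$ is false. So we have reduced
universality of context-free grammars to our problem. \QED

\begin{thm}\label{hard}
For $\EL^+$ with ordered role inclusions, the existence of uniform
interpolants is 2\Exp-hard, even if only concept names are forgotten.
\end{thm}
\Pf Fix an exponentially space-bounded alternating Turing machine with a
2\Exp-hard language. We assume that all its computations halt and that each
non-halting configuration has two successors. For a given input,
configurations are words of length $2^n$ over an alphabet $\Omega$, with
$n$ polynomial, in which exactly one letter carries a state. We delimit
them by $\#$. For $i=1,2$, each letter of the $i$-th successor is a
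function $f_i(\gamma_1,\gamma_2,\gamma_3)$ of the old letter $\gamma_2$ and
its neighbours $\gamma_1,\gamma_3\in\Omega\cup\{\#\}$.

We use the letters, $\#$, $B_1$ and $B_2$ as concept names. A {\em block}
is an $r$-path labelled $\#v$, where $v\in\Omega^+$ has any length and
exactly one state. Either all its nodes carry $B_1$, or all carry $B_2$. A
{\em candidate} is a finite tree of blocks. Its first block holds the
initial configuration, with any number of blanks. A block is followed by:
\begin{itemize}
\item one block, if its state is existential;
\item a $B_1$-block and a $B_2$-block, if its state is universal;
\item a single leaf $\#$, if its state is accepting.
\end{itemize}
Rejecting states do not occur. Candidates are recognized by a bottom-up
tree automaton of polynomial size. Writing its transitions as inclusions,
with its states as hidden names, we get $\DD$ such that $Y$ is derivable at
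$d$ iff some candidate has a homomorphism sending its root to $d$.

$\CB_0$ contains, for $j<n$, the ordered role inclusions
\[
r\sq p_0,\quad p_jp_j\sq p_{j+1},\qquad
r\sq q_0,\quad q_j\sq q_{j+1},\quad q_jq_j\sq q_{j+1}.
\]
In the closure of an $r$-tree, $p_n$ leads exactly $2^n$ steps down, and
$q_n$ between $1$ and $2^n$ steps. $\CB_0$ also contains
$\exists r.E\sq E$ and the following error tests, where
$\gamma,\gamma_2\in\Omega$:
\begin{gather*}
\#\sqcap\exists q_n.\#\sq E,\qquad
\#\sqcap\exists r.\exists p_n.\gamma\sq E,\\
\gamma_1\sqcap\exists r.(\gamma_2\sqcap\exists r.(\gamma_3\sqcap
\exists p_n.(\gamma\sqcap B_i)))\sq E
\quad\text{for }\gamma\neq f_i(\gamma_1,\gamma_2,\gamma_3).
\end{gather*}
The closure of a candidate avoids the first two tests iff all its blocks
have length $2^n+1$. It avoids all tests iff the candidate is an accepting
computation tree.

If the machine accepts, the closure of such a tree, with $E$ empty, shows
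that $\CB_0$ does not cover $\DD$. If it rejects, every candidate triggers
a test. So every homomorphism from a candidate to a model of $\CB_0$ sends
the root into $E$, and $\CB_0$ covers $\DD$. Apply Lemma~\ref{cover}. \QED

\subsection{Inverse roles}

Without role inclusions the problem is \Exp-hard for $\EL$ \cite{LSW} and
2\Exp-hard for $\ALC$ \cite{LW11}. These bounds do not carry over directly
to inverse roles, because the set of consequences changes. As in
\cite{LW11}, we reduce from conservative extensions. A TBox
$\T_2\supseteq\T_1$ is a {\em conservative extension} of $\T_1$ if $\T_1$
entails all concept inclusions over its signature which follow from $\T_2$.
Deciding this is 2\Exp-hard for $\ELI$ \cite[Theorem~28]{JLMS} and for
$\ALCI$ \cite{GLW,LWW}.

\begin{thm}
The existence of uniform interpolants is 2\Exp-hard for $\ELI$ and $\ALCI$.
\end{thm}
\Pf Given $\T_1\subseteq\T_2$, let $\Sigma$ consist of $M$, $M'$, $u$ and
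the symbols of $\T_1$. With fresh names $W,W'$, let $\CB$ consist of $\T_1$
and
\[
M\sq W,\quad\exists u^-.W\sq W,\quad W\sqcap M'\sq W',\quad
\exists r.W'\sq W',\quad W'\sqcap C\sq D,
\]
for all role names of $\T_2$ and their inverses $r$, and all $C\sq D$ in
$\T_2$.

Suppose $\T_2$ is conservative. Every model of $\T_2$ becomes a model of
$\CB$ if $W$ and $W'$ are made true everywhere. So the
$\Sigma$-consequences of $\CB$ follow from $\T_2$. By Remark~\ref{fresh}
they follow from concept inclusions over the signature of $\T_1$ entailed
by $\T_2$, hence from $\T_1$. Thus $\T_1$ is a uniform interpolant.

Otherwise some consequence $C\sq D$ of $\T_2$ over the signature of $\T_1$
fails at a point $d$ of a model $\I$ of $\T_1$. In a model of $\CB$, the
points satisfying $W'$ are closed under the roles of $\T_2$ in both
directions, and they satisfy $\T_2$. Hence $\CB$ entails
$M'\sqcap C\sqcap(\exists u^-.)^mM\sq D$, which fails in $\I_m$. If $M$ is
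made empty, we get a model of $\CB$ with $W$ and $W'$ empty. If $M'$ is
made empty, we get one with $W$ true everywhere and $W'$ empty. Apply
Lemma~\ref{chain}. \QED

\smallskip\noindent
This proves all entries of the table in the introduction.

\section{Conclusions and future work}\label{concl}

We reduced the existence of uniform interpolants to the boundedness of a
recursive system, and decided boundedness by an $\omega$-regular game. For
$\EL^+$ this works for all regular role inclusions and all signatures. When
automata are given, the complexity and the size of interpolants are the
same as for $\EL$. When regularity is dropped the problem becomes
undecidable, although the existence of an interpolant for a single
subsumption remains decidable in polynomial time \cite{FKW}.

\smallskip\noindent
With inverse roles or negation our constructions use safety, and we make no
claim about other signatures. For ordered role inclusions in these logics,
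our bounds leave a gap between 2\Exp\ and 3\Exp. It would also be useful to
find adequate systems for number restrictions and for the nominals of
OWL~2~EL, and to test how small the bounds are for medical ontologies.

\end{document}
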